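\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spt}{supp}

\begin{document}
\setlist{noitemsep}

\title[Amenability, whirliness, and fixed points]{Amenability, whirliness, and failure of extreme amenability for $L_0$}
\author{Claude}
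\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a diffuse submeasure and $G$ a topological group. We prove that $L_0(\phi,G)$ is amenable if and only if $G$ is amenable or $\phi$ is pathological, and that it is whirly if and only if $G$ has no proper open subgroup or $\phi$ has covering concentration. This turns the sufficient conditions of Schneider and Solecki for whirly amenability into a characterization. We also show that $L_0(\phi,G)$ can fail to be extremely amenable when $G$ is amenable and $\phi$ is diffuse. If $G$ is the first Grigorchuk group and $\phi$ is the $\alpha$-dimensional Hausdorff content on the Cantor space, $0<\alpha\leq 1$, then $L_0(\phi,G)$ is extremely amenable exactly when $\alpha\geq 1/2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper treats three properties of the group $L_0(\phi,G)$ of simple functions with values in a topological group $G$, topologized by convergence in a submeasure $\phi$: amenability, whirliness, and extreme amenability. We characterize the first two for all $\phi$ and $G$. For the third, we show that amenability of $G$ and diffuseness of $\phi$ are not enough, and we find the exact threshold among Hausdorff submeasures.

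{\em Concentration and the dynamics of $L_0$.}
A topological group is \emph{amenable} if each of its flows carries an invariant probability measure, and \emph{extremely amenable} if each of its flows has a fixed point. It is \emph{whirly} if every invariant probability measure on a flow is supported on fixed points. A group that is \emph{whirly amenable}, that is, both whirly and amenable, is therefore extremely amenable; see \cite{GTW,pestov10}.

Schneider and Solecki \cite{SS21} divided the diffuse submeasures into elliptic, parabolic, and hyperbolic ones, the last being precisely the pathological submeasures. They proved that non-elliptic submeasures have a property called covering concentration, and that
\begin{equation}\label{E:old}
\begin{split}
&G\text{ is amenable and }\phi\text{ has covering concentration}\\
&\qquad\Longrightarrow\quad L_0(\phi,G)\text{ is whirly amenable.}
\end{split}
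\end{equation}
This extends results of Herer--Christensen \cite{HC}, Glasner \cite{glasner}, Pestov \cite{pestov02}, and Pestov--Schneider \cite{PS}. Later work dealt with whirliness alone. For arbitrary $G$, the group $L_0(\phi,G)$ has no non-trivial unitary representations if $\phi$ is pathological \cite{SS25}, and it is whirly if $\phi$ is non-elliptic; see \cite{SS25} and H\"oll--Schneider \cite[Theorem~1.4]{HS}. We determine exactly when each of the two hypotheses in \eqref{E:old} is needed.

{\em Pathological submeasures and amenability.}
If $\phi$ is not pathological, then amenability of $L_0(\phi,G)$ forces amenability of $G$ \cite[Proposition~7.7]{SS21}. The case of pathological $\phi$ and non-amenable $G$ is not decided in \cite{SS21}. In Theorem~\ref{T:amenable} we prove that, for diffuse $\phi$,
\[
L_0(\phi,G)\text{ is amenable}\quad\Longleftrightarrow\quad G\text{ is amenable or }\phi\text{ is pathological.}
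\]
Consequently, over a pathological submeasure, $L_0(\phi,G)$ is extremely amenable for \emph{every} topological group $G$, for instance for a discrete free group. The proof combines Christensen's description of pathological submeasures \cite{christensen} with subcritical percolation on a Cayley graph.

{\em Open subgroups and whirliness.}
In Theorem~\ref{T:whirly} we prove that, for diffuse $\phi$,
\[
L_0(\phi,G)\text{ is whirly}\quad\Longleftrightarrow\quad
\begin{array}{l}G\text{ has no proper open subgroup, or}\\ \phi\text{ has covering concentration.}\end{array}
\]
Together, the two equivalences characterize whirly amenability (Corollary~\ref{C:classification}). They show that covering concentration is necessary in \eqref{E:old} for each non-trivial discrete $G$, and that diffuseness suffices for each connected $G$. For example, $L_0(\phi,\mathrm{SO}(3))$ is extremely amenable for all diffuse $\phi$. The closest precedent for our argument in the connected case is Austin's theorem \cite{austin} that Lipschitz functions on $\ell^\infty$-products of connected, locally connected spaces essentially depend on few coordinates. As there, we use that such a function has bounded gradient in $\ell^1$.

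{\em Self-embeddings and extreme amenability.}
Extreme amenability can persist without concentration. Using the Borsuk--Ulam theorem, Farah and Solecki \cite{FS} proved that $L_0(\phi,G)$ is extremely amenable for every diffuse $\phi$ and every compact solvable $G$. Sabok \cite{sabok} removed compactness. Pestov and Schneider \cite[Introduction]{PS} raised the problem of extending these results to all amenable groups.

We show that there is no such extension. Let $\phi_\alpha$, for $0<\alpha\leq 1$, be the $\alpha$-dimensional Hausdorff content on the Cantor space. It is diffuse, and it is elliptic exactly when $\alpha\leq 1/2$. Theorem~\ref{T:flow} produces an $L_0(\phi_\alpha,G)$-flow without fixed points whenever $\alpha<1/2$ and the discrete group $G$ has a non-trivial finitely generated subgroup $\Gamma$ into which $\Gamma\times\Gamma$ embeds. The first Grigorchuk group is an amenable example. In the other direction, we prove that $\phi_\alpha$ has covering concentration for all $\alpha\geq 1/2$, including the elliptic endpoint. Hence (Corollary~\ref{C:threshold})
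\[
L_0(\phi_\alpha,G)\text{ is extremely amenable for all amenable }G\quad\Longleftrightarrow\quad\alpha\geq\tfrac12 .
\]
So the critical exponent in the classification of \cite{SS21} is also critical for the existence of fixed points.

We do not classify all pairs $(\phi,G)$ for which $L_0(\phi,G)$ is extremely amenable. In particular, our counterexamples need $G$ to be infinite, and we do not decide whether $L_0(\phi,G)$ is extremely amenable for every diffuse $\phi$ when $G$ is a finite non-solvable group.

\section{Submeasures and flows}

In this section we fix terminology and state the results of \cite{SS21} that will be used.

\subsection{Submeasures}
Throughout, $\mathcal A$ is a Boolean algebra of subsets of a non-empty set $X$. A \emph{submeasure} is a monotone, subadditive function $\phi\colon\mathcal A\to\R$ with $\phi(\emptyset)=0$. It is \emph{diffuse} if $X$ is a finite union of sets of arbitrarily small submeasure. It is \emph{pathological} if it dominates no non-zero finitely additive measure. A \emph{partition} is a finite partition of $X$ into non-empty members of $\mathcal A$. Partitions are directed by refinement.

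For diffuse $\phi$ and $\xi>0$, let $\xi h_\phi(\xi)$ be the supremum of the ratios $k/m$ for which there are $m$ sets of submeasure at most $\xi$, repetitions allowed, covering each point at least $k$ times. Following \cite{SS21}, we call $\phi$ \emph{elliptic} if $h_\phi(\xi)=O(\xi)$ as $\xi\to0$, \emph{hyperbolic} if $1/h_\phi(\xi)=O(\xi)$ as $\xi\to 0$, and \emph{parabolic} otherwise.

Put $\I\defeq[0,1]$. Given a partition $\mathcal B$, we equip $\I^{\mathcal B}$ with Lebesgue measure and with the pseudo-metric
\[
\delta_{\phi,\mathcal B}(z,z')\,\defeq\,\phi\Bigl(\bigcup\{B\in\mathcal B\mid z_B\neq z'_B\}\Bigr).
\]

\begin{definition}[\cite{SS21}, Definition~5.3]
A submeasure $\phi$ has \emph{covering concentration} if for every $\epsilon>0$ there is a partition $\mathcal C$ with the following property. For every $\mathcal B$ refining $\mathcal C$ and every Borel set $A\subseteq\I^{\mathcal B}$ of measure at least $\frac12$, the set of points at distance less than $\epsilon$ from $A$ has measure at least $1-\epsilon$.
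\end{definition}

\begin{lem}\label{L:variance}
Suppose that $\phi$ does not have covering concentration. Then there is $c>0$ such that, for a cofinal set of partitions $\mathcal B$, some $1$-Lipschitz Borel function $F_{\mathcal B}\colon(\I^{\mathcal B},\delta_{\phi,\mathcal B})\to[0,1]$ has variance at least $c$.
\end{lem}

\begin{proof}
There is $\epsilon\in(0,\frac12)$ such that, for a cofinal set of partitions $\mathcal B$, we have a Borel set $A\subseteq\I^{\mathcal B}$ of measure at least $\frac12$ for which the points at distance at least $\epsilon$ from $A$ form a set of measure greater than $\epsilon$. Choose a compact $A'\subseteq A$ of measure at least $\frac13$, and put $F_{\mathcal B}(z)\defeq\min\{\epsilon,\delta_{\phi,\mathcal B}(z,A')\}$. This function is $1$-Lipschitz. It is Borel, since the sublevel sets of the distance to $A'$ are finite unions of compact sets. For independent $z,z'$,
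\[
\Var F_{\mathcal B}\,=\,\tfrac12\,\E\bigl(F_{\mathcal B}(z)-F_{\mathcal B}(z')\bigr)^2\,\geq\,\tfrac13\,\epsilon^3 .\qedhere
\]
\end{proof}

\subsection{Groups of simple functions}
For a set $D$, let $L_0(\phi,D)$ be the set of functions $X\to D$ that are constant on each member of some partition. For two such functions put
\[
d_\phi(x,y)\,\defeq\,\phi(\{t\in X\mid x(t)\neq y(t)\}).
\]
If $G$ is a topological group, then $L_0(\phi,G)$ is a topological group under pointwise multiplication. A base of identity neighborhoods is given by the sets
\[
N(U,\eta)\,\defeq\,\bigl\{a\in L_0(\phi,G)\bigm|\phi(\{t\in X\mid a(t)\notin U\})<\eta\bigr\},
\]
where $U$ is an identity neighborhood in $G$ and $\eta>0$. We identify the elements of $G$ with constant functions. For $g\in G$ and $B\in\mathcal A$, we write $g_B$ for the function equal to $g$ on $B$ and to $e$ elsewhere. These functions generate $L_0(\phi,G)$.

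A \emph{flow} of a topological group is a continuous action on a non-empty compact Hausdorff space. Measures on flows are regular Borel probability measures. Let $M$ be an $L_0(\phi,G)$-flow, $f\in C(M)$, and $\epsilon>0$. By compactness there are $U$ and $\eta$ such that
\begin{equation}\label{E:uc}
|f(ap)-f(p)|\,\leq\,\epsilon\qquad\text{for all }a\in N(U,\eta)\text{ and }p\in M.
\end{equation}
Amenability, extreme amenability, and whirliness pass to continuous homomorphic images. Amenability also passes to finite products and to directed unions of subgroups.

\begin{thm}[Schneider--Solecki \cite{SS21}]\label{T:SS}
Let $\phi$ be a diffuse submeasure and let $G$ be a topological group.
\begin{enumerate}
\item[\textnormal{(i)}] $\phi$ is hyperbolic if and only if it is pathological. In that case, for every $\xi>0$ there are $m\geq1$ and sets $C_0,\dots,C_{m-1}$ of submeasure at most $\xi$ covering each point of $X$ at least $(1-\xi)m$ times.
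\item[\textnormal{(ii)}] If $\phi$ is not elliptic, then it has covering concentration.
\item[\textnormal{(iii)}] If $\phi$ has covering concentration and $G$ is amenable, then $L_0(\phi,G)$ is whirly amenable.
\item[\textnormal{(iv)}] If $\phi$ is not pathological and $L_0(\phi,G)$ is amenable, then $G$ is amenable.
\end{enumerate}
\end{thm}

In \cite{SS21} these are, in order, Theorem~4.7 with Corollary~4.9, Theorem~5.6, Theorem~7.5, and Proposition~7.7. The covers in (i) are due to Christensen \cite[Theorem~5]{christensen}.

\section{Amenability}

Our aim here is to construct almost invariant random elements of $L_0(\phi,G)$ for pathological $\phi$. We use the familiar device of rooting each finite cluster of an invariant percolation at its smallest random label. The percolation will depend on the point of $X$.

\begin{lem}\label{L:percolation}
Let $\phi$ be a diffuse pathological submeasure and let $G$ be a group. Let $E$ be a finite symmetric subset of $L_0(\phi,G)$ containing $e$, and let $0<\xi<1/|E|$. Then there are identically distributed random elements $x_a$ $(a\in E)$ of $L_0(\phi,G)$, taking countably many values, such that almost surely
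\[
d_\phi(x_a,\,a x_e)\,\leq\,2\xi\qquad\text{for all }a\in E.
\]
\end{lem}

\begin{proof}
Take $C_0,\dots,C_{m-1}$ as in Theorem~\ref{T:SS}(i). Choose a partition $\mathcal P$ such that each $C_i$ is a union of members of $\mathcal P$ and each $a\in E$ is constant on the members of $\mathcal P$. Let $\Lambda$ be the group generated by $E$. Its elements are constant on the members of $\mathcal P$, too. We consider the Cayley graph on $\Lambda$ in which $\gamma$ is joined to $a\gamma$ for $a\in E$.

Attach to each $\gamma\in\Lambda$ two labels, $i(\gamma)$ uniform in $\{0,\dots,m-1\}$ and $u(\gamma)$ uniform in $\I$, all labels being independent. For $P\in\mathcal P$, call $\gamma$ \emph{$P$-open} if $P\cap C_{i(\gamma)}=\emptyset$. This has probability at most $\xi$. The \emph{$P$-cluster} of a $P$-open vertex is its component in the subgraph induced on the $P$-open vertices. The $P$-cluster of any other vertex is a singleton.

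The expected number of $P$-open self-avoiding paths of length $\ell$ from a given vertex is at most $(\xi|E|)^\ell$, which tends to $0$. So, almost surely, all clusters are finite and the labels $u(\gamma)$ are distinct. Let $r_P(\gamma)$ be the element of the $P$-cluster of $\gamma$ with the smallest label $u$. Define $x_\gamma\in L_0(\phi,G)$ by
\[
x_\gamma(t)\,\defeq\,\bigl(\gamma\, r_P(\gamma)^{-1}\bigr)(t)\qquad(t\in P\in\mathcal P).
\]
There are only countably many possible values of $x_\gamma$.

Right translations are automorphisms of the Cayley graph. Hence, replacing the labels at each $\delta\in\Lambda$ by those at $\delta\gamma$ turns $r_P(e)$ into $r_P(\gamma)\gamma^{-1}$, and so turns $x_e$ into $x_\gamma$. This replacement preserves the law of the labels. Thus $x_\gamma$ and $x_e$ have the same law.

Finally, let $a\in E$. If $P$ is disjoint from $C_{i(e)}\cup C_{i(a)}$, then $e$ and $a$ lie in the same $P$-cluster. So $r_P(a)=r_P(e)$, and $x_a=ax_e$ on $P$. Therefore $d_\phi(x_a,ax_e)\leq\phi(C_{i(e)}\cup C_{i(a)})\leq2\xi$.
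\end{proof}

We can now prove the first main result.

\begin{thm}\label{T:amenable}
Let $\phi$ be a diffuse submeasure and let $G$ be a topological group. Then $L_0(\phi,G)$ is amenable if and only if $G$ is amenable or $\phi$ is pathological.
\end{thm}

\begin{proof}
Necessity is Theorem~\ref{T:SS}(iv). If $G$ is amenable, then so is $L_0(\phi,G)$, being a directed union of continuous homomorphic images of finite powers of $G$.

Suppose that $\phi$ is pathological. Let $M$ be an $L_0(\phi,G)$-flow and fix $p\in M$. Consider a finite symmetric set $E\subseteq L_0(\phi,G)$ containing $e$, a finite set $\mathcal F\subseteq C(M)$, and $\epsilon>0$. Choose $U$ and $\eta$ so that \eqref{E:uc} holds for all $f\in\mathcal F$. Apply Lemma~\ref{L:percolation} with $\xi<\min\{\eta/2,1/|E|\}$, and let $\nu$ be the law of $x_ep$. For $a\in E$ we have $ax_ex_a^{-1}\in N(U,\eta)$ almost surely. So, for $f\in\mathcal F$,
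\[
\Bigl|\int f(aq)\,d\nu(q)-\int f\,d\nu\Bigr|\,=\,\bigl|\E f(ax_ep)-\E f(x_ap)\bigr|\,\leq\,\epsilon .
\]
Any weak-${}^*$ cluster point of these measures, as $E$ and $\mathcal F$ increase and $\epsilon\to0$, is invariant.
\end{proof}

\section{Whirliness}

For a topological group $G$, let $G^\circ$ be the intersection of all its open subgroups. This is a normal subgroup. We first show that $G^\circ$-valued functions act trivially on the support of every invariant measure, whatever the diffuse submeasure. We then show that, in the presence of a proper open subgroup, whirliness implies covering concentration.

\subsection{A smoothing argument}
For a group $H$ and $h\in H$, let $h^{(i)}\in H^n$ be the tuple with $h$ in position $i$ and $e$ elsewhere. The point of the next estimate is that it does not depend on $n$.

\begin{lem}\label{L:smoothing}
Let $H$ be a group with a finite symmetric generating set $S\ni e$ and word length $|\cdot|$. Let $H^n$ act by homeomorphisms on a compact Hausdorff space $M$, preserving a probability measure $\nu$. Let $f\in C(M)$ and $\epsilon,\delta>0$ be such that, for all $p\in M$,
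\begin{enumerate}
\item[\textnormal{(a)}] $|f(hp)-f(p)|\leq\epsilon$ for all $h\in S^n$, and
\item[\textnormal{(b)}] $|f(h^{(i)}p)-f(p)|\leq\delta$ for all $h\in H$ and $1\leq i\leq n$.
\end{enumerate}
Let $g\in H$, and put $\bar g\defeq(g,\dots,g)$ and $v\defeq f\circ\bar g-f$. Then, in $L^2(\nu)$,
\[
\|v\|_2^2\,\leq\,2\epsilon\|v\|_2+2\delta\epsilon\,(|g|\,|S|+2).
\]
\end{lem}

\begin{proof}
We approximate $f$ by a random function on which the $n$ coordinates have bounded total influence. Give $T\defeq S\times\I$ the uniform probability measure. For $(s,t)\in T$ and $h\in H$, put
\[
D((s,t),h)\,\defeq\,(1-t)|h|+t|hs^{-1}|.
\]
For $p\in M$ and $\tau=((s_i,t_i))_{i}\in T^n$, define
\[
F(p,\tau)\,\defeq\,\inf_{h\in H^n}\Bigl(f(hp)+\epsilon\max_i D(\tau_i,h_i)\Bigr).
\]
Since $f$ is bounded, the infimum may be restricted to a fixed finite set. So $F$ is continuous. By (a), we have $f(hp)\geq f(p)-\epsilon\max_i|h_i|$. Also $D(\tau_i,h_i)\geq|h_i|-1$ and $D(\tau_i,e)\leq1$. It follows that
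\begin{equation}\label{E:close}
|F(p,\tau)-f(p)|\,\leq\,\epsilon .
\end{equation}

For fixed $p$ and $s_1,\dots,s_n$, the function $F$ is $\epsilon$-Lipschitz in $(t_1,\dots,t_n)$ with respect to the maximum norm. By Rademacher's theorem, $\sum_i|\partial F/\partial t_i|\leq\epsilon$ almost everywhere. Below, norms are taken on $M\times T^n$, and $H^n$ acts on the first factor only. With $J_i\defeq\|\partial F/\partial t_i\|_1$, we thus have $\sum_iJ_i\leq\epsilon$.

Let $F_i$ be the function obtained from $F$ by setting $t_i=0$. It does not depend on $\tau_i$. Setting $\tau_i=(s,1)$ instead gives $F_i\circ s^{(i)}$, as one sees by substituting $hs^{(i)}$ for $h$ in the infimum. Integrating $\partial F/\partial t_i$ in the variable $t_i$, we obtain
\[
\|F-F_i\|_1\,\leq\,J_i\qquad\text{and}\qquad\|F_i\circ s^{(i)}-F_i\|_1\,\leq\,|S|\,J_i\quad(s\in S).
\]
The triangle inequality and the invariance of $\nu$ now yield
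\begin{equation}\label{E:total}
\sum\nolimits_i\|F\circ g^{(i)}-F\|_1\,\leq\,(|g|\,|S|+2)\,\epsilon .
\end{equation}

Put $b_i\defeq g^{(1)}\cdots g^{(i-1)}$. Telescoping and changing variables, we get
\begin{equation}\label{E:telescope}
\int v\cdot(F\circ\bar g-F)\,=\,\sum\nolimits_i\int(v\circ b_i^{-1})\cdot(F\circ g^{(i)}-F).
\end{equation}
Since $\bar g h^{(i)}=(ghg^{-1})^{(i)}\bar g$, the function $v$ satisfies (b) with $2\delta$ in place of $\delta$. As $b_i$ commutes with $g^{(i)}$, the Borel function
\[
v_i(p)\,\defeq\,\sup_{j\in\Z}v\bigl((g^j)^{(i)}b_i^{-1}p\bigr)
\]
is invariant under $g^{(i)}$. It differs from $v\circ b_i^{-1}$ by at most $2\delta$. By invariance, $\int v_i\cdot(F\circ g^{(i)}-F)=0$. So, by \eqref{E:total}, the sum in \eqref{E:telescope} is at most $2\delta\epsilon(|g|\,|S|+2)$. On the other hand, by \eqref{E:close}, the left-hand side of \eqref{E:telescope} is at least $\|v\|_2^2-2\epsilon\|v\|_2$.
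\end{proof}

\begin{prop}\label{P:component}
Let $\phi$ be a diffuse submeasure, $G$ a topological group, and $\nu$ an invariant measure on an $L_0(\phi,G)$-flow $M$. Then $L_0(\phi,G^\circ)$ fixes every point of $\spt\nu$.
\end{prop}

\begin{proof}
Let $g\in G^\circ$, let $B\in\mathcal A$ be non-empty, and let $f\in C(M)$. It suffices to show that $v\defeq f\circ g_B-f$ vanishes $\nu$-almost everywhere.

Fix $\epsilon>0$. By \eqref{E:uc}, there is a symmetric identity neighborhood $U$ in $G$ such that $|f(ap)-f(p)|\leq\epsilon$ for all $p$ and all $U$-valued $a$. The subgroup generated by $U$ is open, so it contains $g$. Choose a finite symmetric set $S\subseteq U$, with $e\in S$, such that $g$ belongs to the group $H$ generated by $S$.

Now let $\delta>0$. By \eqref{E:uc} and diffuseness, we can split $B$ into disjoint sets $B_1,\dots,B_n\in\mathcal A$ such that $|f(h_{B_i}p)-f(p)|\leq\delta$ for all $h\in G$, all $i$, and all $p$. Let $H^n$ act on $M$ through the homomorphism $(h_i)_i\mapsto\prod_i(h_i)_{B_i}$, which maps $\bar g$ to $g_B$. Lemma~\ref{L:smoothing} applies. Neither $v$ nor $S$ depends on $\delta$, so letting $\delta\to0$ gives $\|v\|_2\leq2\epsilon$. As $\epsilon$ was arbitrary, $\|v\|_2=0$.
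\end{proof}

\subsection{Necessity of covering concentration}
A group with a proper open subgroup is not whirly, as the Bernoulli shift over the coset space shows; see \cite[Section~4]{HS}. We combine that construction with Lemma~\ref{L:variance}.

\begin{prop}\label{P:converse}
If $G$ has a proper open subgroup and $\phi$ does not have covering concentration, then $L_0(\phi,G)$ is not whirly.
\end{prop}

\begin{proof}
Let $H$ be a proper open subgroup of $G$, and put $D\defeq G/H$. The group $L_0(\phi,G)$ acts pointwise, by isometries, on $Z\defeq(L_0(\phi,D),d_\phi)$. It acts by homeomorphisms on the cube $\I^Z$ via $(au)(z)\defeq u(a^{-1}z)$. Let $M\subseteq\I^Z$ be the compact invariant set of $1$-Lipschitz functions. Given $z\in Z$, the finitely many values of $z$ are fixed by an open subgroup $U$ of $G$. For $a\in N(U,\eta)$ and $u\in M$, we have $|(au)(z)-u(z)|<\eta$. Thus $M$ is a flow.

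Take $c$ and the functions $F_{\mathcal B}$ from Lemma~\ref{L:variance}. For each of the partitions $\mathcal B$ there, choose points $t_B\in B$ $(B\in\mathcal B)$ and independent uniform random variables $\omega_{B,d}\in\I$ $(B\in\mathcal B,\ d\in D)$. Let $\nu_{\mathcal B}$ be the regular probability measure on $\I^Z$ whose finite-dimensional marginals are those of the process
\[
u(z)\,\defeq\,F_{\mathcal B}\bigl((\omega_{B,z(t_B)})_{B\in\mathcal B}\bigr)\qquad(z\in Z).
\]
Let $\nu$ be a weak-${}^*$ cluster point of the net $(\nu_{\mathcal B})_{\mathcal B}$.

If $z,z'\in Z$ are constant on the members of $\mathcal B$, then $|u(z)-u(z')|\leq d_\phi(z,z')$. Hence $\spt\nu\subseteq M$. Any $a\in L_0(\phi,G)$ merely permutes the variables $\omega_{B,d}$, so it preserves $\nu_{\mathcal B}$. Hence $\nu$ is invariant.

Finally, let $z_0,z_1\in Z$ be distinct constant functions. Under $\nu_{\mathcal B}$, the variables $u(z_0)$ and $u(z_1)$ are independent copies of $F_{\mathcal B}$. Therefore
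\[
\int(u(z_0)-u(z_1))^2\,d\nu(u)\,\geq\,2c .
\]
But $z_1=gz_0$ for some $g\in G$, so every fixed point $u$ satisfies $u(z_0)=u(z_1)$. Thus $\nu$ is not supported on fixed points.
\end{proof}

\subsection{The characterization}
The two propositions above give the second main result.

\begin{thm}\label{T:whirly}
Let $\phi$ be a diffuse submeasure and let $G$ be a topological group. Then $L_0(\phi,G)$ is whirly if and only if $G$ has no proper open subgroup or $\phi$ has covering concentration.
\end{thm}

\begin{proof}
Necessity is Proposition~\ref{P:converse}. If $G$ has no proper open subgroup, then $G^\circ=G$ and Proposition~\ref{P:component} applies. The remaining case follows from \cite{SS21} and the permanence properties of whirliness in \cite[Section~4]{HS}. Namely, if $\phi$ has covering concentration, then $L_0(\phi,\Z)$ is whirly by Theorem~\ref{T:SS}(iii). Each $g_B$ lies in the image of the continuous homomorphism $L_0(\phi,\Z)\to L_0(\phi,G)$ induced by $j\mapsto g^j$. So each $g_B$ fixes the support of every invariant measure pointwise.
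\end{proof}

\begin{cor}\label{C:classification}
Let $\phi$ be a diffuse submeasure and let $G$ be a topological group. Then $L_0(\phi,G)$ is whirly amenable if and only if at least one of the following holds:
\begin{enumerate}
\item[\textnormal{(i)}] $\phi$ is pathological;
\item[\textnormal{(ii)}] $G$ is amenable and $\phi$ has covering concentration;
\item[\textnormal{(iii)}] $G$ is amenable and has no proper open subgroup.
\end{enumerate}
In each of these cases, $L_0(\phi,G)$ is extremely amenable.
\end{cor}

\begin{proof}
Combine Theorems~\ref{T:amenable} and~\ref{T:whirly}, noting that pathological submeasures have covering concentration by Theorem~\ref{T:SS}(i) and (ii).
\end{proof}

\begin{cor}
Let $\phi$ be a diffuse submeasure and let $G$ be amenable. Then $L_0(\phi,G)$ is extremely amenable if and only if $L_0(\phi,G/G^\circ)$ is. This is the case whenever $G/G^\circ$ is solvable.
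\end{cor}

\begin{proof}
The natural homomorphism $L_0(\phi,G)\to L_0(\phi,G/G^\circ)$ is continuous, open, and onto, with kernel $L_0(\phi,G^\circ)$. This gives one implication. For the other, each $L_0(\phi,G)$-flow carries an invariant measure by Theorem~\ref{T:amenable}. By Proposition~\ref{P:component}, the support of this measure is an $L_0(\phi,G/G^\circ)$-flow. The last sentence follows from Sabok's theorem that $L_0(\phi,H)$ is extremely amenable for diffuse $\phi$ and solvable $H$ \cite[Theorem~1 and the comment after it]{sabok}.
\end{proof}

\begin{remark}
(1) Recall that a topological group is \emph{SIN} if it has a base of identity neighborhoods that are invariant under conjugation. If $G$ is SIN, then so is $L_0(\phi,G)$. If $\phi\neq0$, then the constant functions form a copy of $G$. Since non-zero diffuse pathological submeasures exist \cite{HC}, Corollary~\ref{C:classification} shows that every SIN group embeds into an extremely amenable SIN group.

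(2) The case of non-diffuse $\phi$ is elementary. There are then $\eta>0$ and an ultrafilter on $\mathcal A$ all of whose members have submeasure at least $\eta$. Evaluation along this ultrafilter is a continuous homomorphism from $L_0(\phi,G)$ onto $G$. On the other hand, $L_0(\phi,G)$ is generated by continuous homomorphic images of $G$, and it is a directed union of such images of finite powers of $G$. So $L_0(\phi,G)$ is amenable (resp., whirly) if and only if $G$ is.
\end{remark}

\section{Hausdorff submeasures}

We now specialize to the algebra of clopen subsets of $X=2^{\N}$. For a finite binary string $s$ of length $|s|$, let $[s]$ be the set of all its infinite extensions.

\begin{definition}
For $0<\alpha\leq1$, the \emph{$\alpha$-dimensional Hausdorff content} is the submeasure
\[
\phi_\alpha(A)\,\defeq\,\inf\Bigl\{\sum\nolimits_{s\in P}2^{-\alpha|s|}\Bigm|P\text{ finite},\ A\subseteq\bigcup\nolimits_{s\in P}[s]\Bigr\}.
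\]
\end{definition}

Clearly $\phi_\alpha$ is diffuse. The uniform product measure $\mu$ satisfies $\mu\leq\phi_\alpha^{1/\alpha}$, which bounds $h_{\phi_\alpha}$ from above. The partitions into cylinders of a fixed length bound it from below. This gives
\[
\tfrac12\,\xi^{1/\alpha-1}\,\leq\,h_{\phi_\alpha}(\xi)\,\leq\,\xi^{1/\alpha-1}\qquad(0<\xi\leq1).
\]
So $\phi_\alpha$ is parabolic for $\alpha>\frac12$ and elliptic for $\alpha\leq\frac12$. In particular, Theorem~\ref{T:SS}(ii) does not apply to $\phi_{1/2}$.

For a function $F$ on a product indexed by a finite set $V$, with values in a Euclidean space, and for $W\subseteq V$, put
\[
\Delta_W(F)\,\defeq\,\sup\{\|F(x)-F(y)\|\mid x_w=y_w\text{ for all }w\in V\setminus W\}.
\]
When $V$ is the set of all strings of a given length, we write $\Delta_s$ for $\Delta_W$, where $W$ consists of the strings in $V$ that extend $s$.

\begin{prop}\label{P:endpoint}
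If $\frac12\leq\alpha\leq1$, then $\phi_\alpha$ has covering concentration.
\end{prop}

\begin{proof}
Call $F$ \emph{$j$-admissible} if it is a real Borel function on a product of standard Borel probability spaces indexed by the binary strings of length $j$, and $\Delta_s(F)\leq2^{-|s|/2}$ whenever $|s|\leq j$. Let $v_j$ be the supremum of the variances of $j$-admissible functions. If $\mathcal B$ refines the partition into cylinders of length $j$, then every $1$-Lipschitz Borel function on $(\I^{\mathcal B},\delta_{\phi_\alpha,\mathcal B})$ becomes $j$-admissible after grouping its coordinates. By Lemma~\ref{L:variance}, it is enough to show that $v_j\to0$.

Let $F$ be $(i+j)$-admissible. Regard it as a function of $2^i$ independent blocks, indexed by the strings $s$ of length $i$. Let $F=\sum_TF_T$ be its Hoeffding decomposition \cite{hoeffding}, where $T$ runs over the sets of blocks. If all blocks but one are fixed, then $2^{i/2}F$ is a $j$-admissible function of the remaining block. Writing $\Var_s$ for the variance in block $s$, we get
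\begin{equation}\label{E:ES}
\Var F+\sum\nolimits_{|T|\geq2}\|F_T\|_2^2\,\leq\,\sum\nolimits_T|T|\,\|F_T\|_2^2\,=\,\sum\nolimits_s\E\Var_sF\,\leq\,v_j .
\end{equation}
In particular, $(v_j)_j$ decreases to some $v\geq0$.

Suppose that $v>0$. Choose $2j$-admissible functions $F^j$ with $\Var F^j\to v$, and apply \eqref{E:ES} with $i=j$. It shows that the $L^2$-distance between $F^j-\E F^j$ and $\sum_sF^j_{\{s\}}$ tends to $0$. The latter is a sum of independent centered variables, each bounded by $2^{-j/2}$, and its variance tends to $v$. By Lindeberg's central limit theorem, $F^j-\E F^j$ converges in law to a normal variable of variance $v$. This is impossible, since $|F^j-\E F^j|\leq\Delta_\emptyset(F^j)\leq1$.
\end{proof}

\section{Flows without fixed points}

In this final section we construct, for $\alpha<\frac12$, a Lipschitz function on $L_0(\phi_\alpha,G)$ that oscillates on every translate of a fixed finite set. The construction is recursive along a tree, as are the examples without concentration in \cite[Theorem~4.2]{FS} and \cite[Example~5.7]{SS21}. Those examples produce oscillation with positive probability, whereas we need it at every point.

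Fix a non-trivial group $\Gamma$ with a finite symmetric generating set $S$ and word length $|\cdot|$, together with an injective homomorphism $\iota\colon\Gamma\times\Gamma\to\Gamma$. There is $\beta>0$ such that $|\iota(g,g')|\leq2^\beta\max\{|g|,|g'|\}$ for all $g,g'$. Iterating $\iota$, we obtain for each power of two $m$ an injective homomorphism $\iota_m\colon\Gamma^m\to\Gamma$ with
\begin{equation}\label{E:length}
|\iota_m(t)|\,\leq\,m^\beta\max\nolimits_{a<m}|t_a|\qquad(t\in\Gamma^m).
\end{equation}
Choose representatives for the right cosets of $\iota_m(\Gamma^m)$. If $g=\iota_m(t)r$ with $r$ a representative, put $p_{m,a}(g)\defeq t_a$. The maps $p_{m,a}\colon\Gamma\to\Gamma$ satisfy
\begin{equation}\label{E:equiv}
p_{m,a}(\iota_m(t)g)\,=\,t_a\,p_{m,a}(g)\qquad(t\in\Gamma^m,\ g\in\Gamma,\ a<m).
\end{equation}
For a finite non-empty set $V$, let $\Gamma$ act on $\Gamma^V$ by left multiplication in every coordinate, and apply the maps $p_{m,a}$ coordinatewise. Precomposing a function with any of these operations does not increase the quantities $\Delta_W$. Put
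\[
E\,\defeq\,\iota_8\bigl((S\cup\{e\})^8\bigr).
\]

\begin{definition}
A function $f\colon\Gamma^V\to[-1,1]$ is \emph{restless} if for every $x\in\Gamma^V$ there are $g,g'\in E$ with $|f(gx)-f(g'x)|\geq\frac1{100}$.
\end{definition}

The first lemma converts oscillation at a distance into oscillation on $E$. It rests on the sup-convolution familiar from McShane's extension theorem \cite{mcshane}.

\begin{lem}\label{L:localize}
Let $A\colon\Gamma^V\to\R$ be bounded. Suppose that for every $x\in\Gamma^V$ there is $g\in\Gamma$ with $|A(gx)-A(x)|>|g|$. Then there is a restless function $f$ on $\Gamma^V$ such that $\Delta_W(f)\leq2\pi\,\Delta_W(A)$ for all $W\subseteq V$.
\end{lem}

\begin{proof}
Define
\[
b_\pm(x)\,\defeq\,\max_{g\in\Gamma}\bigl(\pm A(gx)-|g|\bigr).
\]
The maximum exists, because $A$ is bounded and balls in $\Gamma$ are finite. We have $\Delta_W(b_\pm)\leq\Delta_W(A)$, and $|b_\pm(sx)-b_\pm(x)|\leq1$ for $s\in S$.

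Given $x$, the hypothesis yields $b_\pm(x)>\pm A(x)$ for at least one choice of sign. For that sign, the maximum is attained at some $g\neq e$. Write $g=g's$ with $s\in S$ and $|g'|=|g|-1$. Then $b_\pm(sx)\geq\pm A(g'sx)-|g'|=b_\pm(x)+1$, and so $b_\pm(sx)=b_\pm(x)+1$. Hence the function
\[
v\,\defeq\,\bigl(\cos\pi b_+,\ \sin\pi b_+,\ \cos\pi b_-,\ \sin\pi b_-\bigr)\colon\ \Gamma^V\longrightarrow\R^4
\]
has the following property: for every $x$ there is $s\in S$ with $\|v(sx)-v(x)\|\geq2$. Moreover, $\|v(x)\|=\sqrt2$ for all $x$, and $\Delta_W(v)\leq\sqrt2\,\pi\Delta_W(A)$.

To return to a scalar function, put
\[
f(x)\,\defeq\,\frac1{56}\sum_{a<b<8}\bigl\langle v(p_{8,a}x),\,v(p_{8,b}x)\bigr\rangle .
\]
The sum has $28$ terms. So $|f|\leq1$ and $\Delta_W(f)\leq\sqrt2\,\Delta_W(v)\leq2\pi\Delta_W(A)$.

It remains to show that $f$ is restless. Fix $x$. For each $a<8$, choose $s_a\in S$ such that $u_a\defeq v(s_a\,p_{8,a}x)-v(p_{8,a}x)$ has norm at least $2$. The Gram matrix of the unit vectors $u_a/\|u_a\|$ has trace $8$ and rank at most $4$. So the squares of its entries sum to at least $16$, and one of its $56$ off-diagonal entries has square at least $\frac17$. Thus there are $a<b$ with $|\langle u_a,u_b\rangle|\geq\frac43$.

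Consider the four tuples $t\in\Gamma^8$ with $t_a\in\{e,s_a\}$, $t_b\in\{e,s_b\}$, and all other entries equal to $e$. By \eqref{E:equiv}, the mixed second difference of the four values $f(\iota_8(t)x)$ equals $\frac1{56}\langle u_a,u_b\rangle$. Its modulus is at least $\frac1{42}$. So two of the four values differ by at least $\frac1{84}$.
\end{proof}

The second lemma combines $n$ copies of a restless function, reducing the influence of each by a factor of almost $\sqrt n$. Different copies are placed on different sets of commuting subgroups, so that they cannot cancel.

\begin{lem}\label{L:amplify}
Let $0<\alpha<\frac12$. There is a power of two $n\geq2$ with the following property. For every $V$ and every restless $f$ on $\Gamma^V$, there is a restless $f'$ on $\Gamma^{\{0,\dots,n-1\}\times V}$ such that
\[
\Delta_{\{i\}\times W}(f')\,\leq\,n^{-\alpha}\Delta_W(f)\qquad(i<n,\ W\subseteq V).
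\]
\end{lem}

\begin{proof}
Fix a power of two $k$ with $\beta/k<\frac12-\alpha$. Let $r$ be a large power of two, and put $m\defeq kr$ and $n\defeq r^k$. Split $\{0,\dots,m-1\}$ into $k$ sets of size $r$. Let $I_0,\dots,I_{n-1}$ be the $k$-element sets that meet each of them once. For $x=(x_i)_{i<n}$ with $x_i\in\Gamma^V$, define
\[
A_0(x)\,\defeq\,\sum_{i<n}\ \prod_{a\in I_i}f(p_{m,a}x_i).
\]
As $|f|\leq1$, we have $\Delta_{\{i\}\times W}(A_0)\leq k\Delta_W(f)$.

Fix $x$, and let $t=(t_a)_{a<m}$ be uniformly distributed on $E^m$. By \eqref{E:equiv},
\[
A_0(\iota_m(t)x)\,=\,\sum_{i<n}\ \prod_{a\in I_i}Y_{i,a},\qquad\text{where }\ Y_{i,a}\defeq f(t_a\,p_{m,a}x_i).
\]
The variable $Y_{i,a}$ depends only on $t_a$. Since $f$ is restless, $\Var Y_{i,a}\geq\sigma^2$, where $\sigma\defeq1/(100|E|)$. Put
\[
Z_i\,\defeq\,\prod_{a\in I_i}(Y_{i,a}-\E Y_{i,a}).
\]
Then $\E Z_i^2\geq\sigma^{2k}$, and $Z_i$ is orthogonal to every function of $t$ that does not involve all the variables $t_a$ with $a\in I_i$. In particular, the $Z_i$ are pairwise orthogonal. Expanding the products shows that $A_0(\iota_m(t)x)-A_0(x)-\sum_iZ_i$ is a sum of functions each involving fewer than $k$ variables. Therefore
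\[
\E\bigl(A_0(\iota_m(t)x)-A_0(x)\bigr)^2\,\geq\,\sum\nolimits_i\E Z_i^2\,\geq\,n\sigma^{2k}.
\]
So there is $g\in\iota_m(E^m)$ with $|A_0(gx)-A_0(x)|\geq\sigma^k\sqrt n$. By \eqref{E:length}, $|g|\leq R\defeq(8m)^\beta$.

Consequently, Lemma~\ref{L:localize} applies to $A\defeq2R\sigma^{-k}n^{-1/2}A_0$. It gives a restless $f'$ with
\[
\Delta_{\{i\}\times W}(f')\,\leq\,4\pi k\,(8k)^\beta\sigma^{-k}\;n^{\beta/k-1/2}\,\Delta_W(f).
\]
The factor preceding $n^{\beta/k-1/2}$ does not depend on $r$, $V$, or $f$. As $\beta/k-\frac12<-\alpha$, every sufficiently large $r$ works.
\end{proof}

This leads to the third main result.

\begin{thm}\label{T:flow}
Let $G$ be a discrete group with a non-trivial finitely generated subgroup $\Gamma$ into which $\Gamma\times\Gamma$ embeds. If $0<\alpha<\frac12$, then $L_0(\phi_\alpha,G)$ is not extremely amenable.
\end{thm}

\begin{proof}
Take $n=2^q$ from Lemma~\ref{L:amplify}. The function $A(x)\defeq(-1)^{|x|}$ on $\Gamma$ satisfies the hypothesis of Lemma~\ref{L:localize}, since every $x$ has a neighbor $sx$ whose length differs from $|x|$ by one. So there is a restless function $f_0$ on $\Gamma$.

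Let $V_j$ be the set of strings of length $j$ over $\{0,\dots,n-1\}$. Repeated application of Lemma~\ref{L:amplify} gives restless functions $f_j$ on $\Gamma^{V_j}$ such that
\begin{equation}\label{E:tree}
\Delta_w(f_j)\,\leq\,2n^{-\alpha\ell}\qquad(w\in V_\ell,\ \ell\leq j).
\end{equation}
Indeed, for $\ell=0$ this holds because $|f_j|\leq1$, and the remaining cases follow by induction on $j$.

Identify $V_j$ with the set of binary strings of length $qj$. Using representatives for the right cosets of $\Gamma$ in $G$, choose $\rho\colon G\to\Gamma$ with $\rho(\gamma g)=\gamma\rho(g)$ for all $\gamma\in\Gamma$ and $g\in G$. Put $L\defeq L_0(\phi_\alpha,G)$. For $x\in L$, define $x^j\in\Gamma^{V_j}$ by $x^j(w)\defeq\rho(x(w000\dots))$. Fix a non-principal ultrafilter $\mathcal U$ on $\N$, and put
\[
f(x)\,\defeq\,\lim\nolimits_{j\to\mathcal U}f_j(x^j).
\]
Since $(\gamma x)^j=\gamma x^j$ for $\gamma\in\Gamma$, and since $E$ is finite,
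\begin{equation}\label{E:restless}
\max_{g,g'\in E}|f(gx)-f(g'x)|\,\geq\,\tfrac1{100}\qquad(x\in L).
\end{equation}

Suppose that $x,y\in L$ agree outside $\bigcup_{s\in P}[s]$, where $P$ is a finite set of binary strings. For $s\in P$, let $s'$ be the initial segment of $s$ of length $q\lfloor|s|/q\rfloor$. For large $j$, the tuples $x^j$ and $y^j$ differ only at extensions of the strings $s'$. Passing from $x^j$ to $y^j$ one $s'$ at a time and using \eqref{E:tree}, we get
\[
|f_j(x^j)-f_j(y^j)|\,\leq\,\sum\nolimits_{s\in P}2n^{-\alpha\lfloor|s|/q\rfloor}\,\leq\,2n^\alpha\sum\nolimits_{s\in P}2^{-\alpha|s|}.
\]
Hence $f$ is $2n^\alpha$-Lipschitz with respect to $d_{\phi_\alpha}$.

Let $M$ be the set of all $2n^\alpha$-Lipschitz functions $L\to[-1,1]$ that satisfy \eqref{E:restless}. We have shown that $M$ is non-empty, and it is compact in the topology of pointwise convergence. The pseudo-metric $d_{\phi_\alpha}$ is bi-invariant and generates the topology of $L$. So $(au)(x)\defeq u(xa)$ defines a continuous action of $L$ on $M$. A fixed point would be a constant function, which \eqref{E:restless} excludes.
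\end{proof}

Let $\mathfrak G$ be the first Grigorchuk group. It is finitely generated, infinite, and of subexponential growth, hence amenable \cite{grigorchuk}. It has a subgroup $\Gamma$ of index $16$ that contains a copy of $\Gamma\times\Gamma$ \cite[Chapter~VIII]{harpe}. Having finite index, $\Gamma$ is non-trivial and finitely generated.

\begin{cor}\label{C:threshold}
For $0<\alpha\leq1$, the following are equivalent.
\begin{enumerate}
\item[\textnormal{(i)}] $\alpha\geq\frac12$.
\item[\textnormal{(ii)}] $\phi_\alpha$ has covering concentration.
\item[\textnormal{(iii)}] $L_0(\phi_\alpha,G)$ is extremely amenable for every amenable topological group $G$.
\item[\textnormal{(iv)}] $L_0(\phi_\alpha,\mathfrak G)$ is extremely amenable.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition~\ref{P:endpoint} gives (i)$\Rightarrow$(ii), and Theorem~\ref{T:SS}(iii) gives (ii)$\Rightarrow$(iii). Amenability of $\mathfrak G$ gives (iii)$\Rightarrow$(iv). Finally, Theorem~\ref{T:flow} gives (iv)$\Rightarrow$(i).
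\end{proof}

\end{document}
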